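\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\lr}{\longrightarrow}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conj}{Conjecture}
\newtheorem*{co}{The generalized main conjecture}
\numberwithin{equation}{section}
\begin{document}
\title{The $\ell$-adic regulator of universal norms for an arbitrary number field\\
(Non-vanishing and growth in the cyclotomic tower)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a number field $K$ in which $\ell$ splits completely, Kuz'min defined a regulator $\mathfrak R_\ell(K)$ of the universal norms of $S$-units. He deduced its non-vanishing from the algebraic independence of $\ell$-adic logarithms, a proof of which has recently been announced. We extend the regulator to all pairs $(K,\ell)$ and prove, under the same hypothesis, that it never vanishes. We find all pairs for which the original determinant without logarithms is non-zero. For every $K$ we also obtain a formula of Iwasawa type for the valuation of $\mathfrak R_\ell$, and of the $\ell$-adic regulator of units, in the cyclotomic $\Z_\ell$-extension. This formula rests on an unconditional interpolation theorem for arbitrary $\ell$-adic local fields.
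\end{abstract}

\section{Introduction}
Fix a prime $\ell$ and a number field $K$ with $r_1$ real and $r_2$ complex places, and put $t=r_1+r_2$. Let $K_\infty=\bigcup K_n$ be the cyclotomic $\Z_\ell$-extension, with $[K_n:K]=\ell^n$. We write $S$ for the set of places over $\ell$, $U$ and $U_S$ for the groups of units and $S$-units, and $[\ell]$ for pro-$\ell$-completion. In $U_S(K)[\ell]$ modulo torsion, the elements that are norms from every $U_S(K_n)[\ell]$ form a free $\Z_\ell$-module $U_{S,1}(K)$ of rank $t$, the group of universal norms.

Kuz'min \cite{new1} (see also \cite{new2}) studied the Gram determinant on $U_{S,1}(K)$ of the product of divisors
\begin{equation}
\langle x,y\rangle=\sum_{v\in S}\ord_v(x)\ord_v(y).\label{div}
\end{equation}
We denote this determinant by $\mathfrak D_\ell(K)$. His main conjecture says that it is non-zero when $\ell$ splits completely in $K$. He proved this for certain Abelian extensions of imaginary quadratic fields \cite[Theorem 3]{new1}. He also derived it in general from the algebraic independence of $\ell$-adic logarithms \cite[Theorem 2]{new1}, which is Conjecture 1 below.

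A proof of Conjecture 1 has now been announced by OpenAI \cite{OAI}; see \cite[\S 3]{Sh}. Granting it, the completely split case is settled. The aim stated in \cite{new1} is wider, namely a regulator for arbitrary fields and in particular for all the layers $K_n$. We know of no treatment of this case. The product \eqref{div} cannot serve in general, since the rank of $U_{S,1}(K_n)$ is $t\ell^n$ while the number of places over $\ell$ is bounded.

Let $\nu$ be the valuation of $\C_\ell$ with $\nu(\ell)=1$, and let $\log$ be the Iwasawa logarithm. For $S$-units $x,y$ put
\begin{equation}
\{x,y\}_K=\sum_{\sigma\colon K\to\bar\Q_\ell}\bigl(\nu(\sigma x)\,\nu(\sigma y)+\log\sigma x\cdot\log\sigma y\bigr)\in\Q_\ell ,\label{form}
\end{equation}
and extend this product by linearity. We define $\mathfrak R_\ell(K)\in\Q_\ell$ to be its Gram determinant on $U_{S,1}(K)$. It is determined up to the square of a unit of $\Z_\ell$.

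If $\ell$ splits completely, all logarithms of universal norms vanish, so $\mathfrak R_\ell(K)=\mathfrak D_\ell(K)$ is exactly the regulator of \cite{new1}. For any $K$, the restriction of \eqref{form} to universal norms is the trace form $\Sp(\operatorname{Log}x\cdot\operatorname{Log}y)$, where $\operatorname{Log}=\log+\nu$ is the branch of the logarithm that takes the value $1$ at $\ell$. This leads to the following statement.

\begin{co}
One has $\mathfrak R_\ell(K)\neq0$ for every number field $K$ and every prime $\ell$.
\end{co}

The results are arranged as follows. Section 2 contains the definitions and the facts from Iwasawa theory that we need.

In Section 3 we derive the generalized main conjecture from Conjecture 1 (Theorem 1). The point is that the logarithms of $S$-units generate a formally real field, over which \eqref{form} is positive definite. The same argument gives the exact rank of \eqref{div} (Theorem 2). It replaces complete splitting in Kuz'min's theorem by a necessary and sufficient condition for $\mathfrak D_\ell(K)\ne0$. For a field of degree $d$ whose Galois closure has group $S_d$, the condition is $|S|\geqslant r_1+r_2$.

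Sections 4 and 5 determine the size of the regulator. Under Conjecture 1 we show that for every $K$ and $\ell$ there are integers $\mu,\lambda,c$ with
\begin{equation}
\nu\bigl(\mathfrak R_\ell(K_n)\bigr)=t\Bigl(n\ell^n-\frac{\ell^n-1}{\ell-1}\Bigr)+\mu\ell^n+\lambda n+c\label{growth}
\end{equation}
for all large $n$. A formula of the same shape, with the same $\mu$, holds for the regulator of units $R_\ell(K_n)$ of \cite{reg1} (Theorem 4). If the regulators are taken modulo the radicals of the forms, Kuz'min's feeble conjecture on the $\ell$-adic regulator can replace Conjecture 1. That conjecture is known for $\ell$-extensions of Abelian fields \cite{reg4}.

The closest earlier result on growth is \cite{reg5}. There the growth of $R_\ell(K_n)$ is found under the feeble conjecture, provided that $K$ is totally real or CM, or has Abelian completions at all places over $\ell$. The form $\Sp(\log x\cdot\log y)$ over an arbitrary local field was studied in \cite{reg3,reg4}, and Laurent series with infinite principal part already appear in \cite{reg3}. We remove the restriction on $K$ by proving that the character sums of this form are the exact values of one overconvergent Laurent series (Theorem 3).

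We do not reprove Conjecture 1, and we have not verified the announced proof. It is therefore named as a hypothesis wherever it is used. Theorem 3 does not depend on it, and with \cite{OAI} all the results become unconditional.

\section{Preliminary results}
\begin{conj}
If $x_1,\ldots,x_n\in\bar\Q_\ell^\times$ are algebraic numbers that are multiplicatively independent together with $\ell$, then their logarithms are algebraically independent over $\Q$.
\end{conj}

We use additive notation in $V(K)=U_S(K)\otimes\Q_\ell$. The maps $x\mapsto\nu(\sigma x)$ and $x\mapsto\log\sigma x$ extend to $\bar\Q_\ell$-linear forms $\nu_\sigma$ and $\log_\sigma$ on $U_S(K)\otimes\bar\Q_\ell$. We put $\di x=(\ord_vx)_{v\in S}$. The product \eqref{form} is invariant under automorphisms of $K$. For a finite extension $L/K$, grouping the embeddings of $L$ by their restrictions to $K$ gives
\begin{equation}
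\{x,y\}_L=\{x,N_{L/K}y\}_K,\qquad x\in V(K),\quad y\in V(L).\label{adj}
\end{equation}

For $v\in S$ let $g_v=\sum_{\sigma|v}\log_\sigma=\log\circ N_{K_v/\Q_\ell}$, and let $Z(K)\subseteq V(K)$ be the common kernel of the forms $g_v$. By local class field theory, $g_v$ vanishes on local universal norms (see the proof of \cite[Lemma 2.3]{new1}). Hence
\begin{equation}
U_{S,1}(K)\subseteq Z(K).\label{incl}
\end{equation}
The two descriptions of \eqref{form} in the introduction follow from this inclusion, since $\sum_\sigma\nu_\sigma(x)\log_\sigma(y)=0$ for $y\in Z(K)$.

For a finitely generated $\Z_\ell$-module $M\subset V(K)$, let $d(M)$ be the Gram determinant of \eqref{form} on $M$. Let $d^*(M)$ be the Gram determinant on the quotient of $M$ by the radical of the form. Thus $d^*(M)\neq0$, and $d^*(M)=d(M)$ whenever $d(M)\ne0$.

Let $E(K)$ be the image of $U(K)[\ell]$ in $V(K)$. Put $\varepsilon_0=1+\ell$ for odd $\ell$ and $\varepsilon_0=5$ for $\ell=2$. The regulator $R_\ell(K)$ of \cite{reg1} is the Gram determinant of $\Sp(\log x\cdot\log y)$ on $\varepsilon_0$ and a system of fundamental units. As $\varepsilon_0$ is orthogonal to the units,
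\begin{equation}
R_\ell(K)=[K:\Q](\log\varepsilon_0)^2\,d(E(K)).\label{R}
\end{equation}
Replacing $d$ by $d^*$ defines $R^*_\ell(K)$ and $\mathfrak R^*_\ell(K)$. The relative regulator $R_\ell(L/K)$ is the Gram determinant on the units of $L$ whose norm to $K$ is a root of unity.

\begin{conj}[the feeble conjecture, \cite{reg1}]
If $n_0$ is large enough, then $R_\ell(K_n/K_{n_0})\ne0$ for all $n>n_0$.
\end{conj}

Let $\gamma$ be a topological generator of $\Gamma=G(K_\infty/K)$. Put $\Gamma_n=G(K_\infty/K_n)$, $\Lambda=\Z_\ell[[\Gamma]]$, $\omega_n=\gamma^{\ell^n}-1$ and $\mathcal H=\varprojlim U_S(K_n)[\ell]$. In $V_n=V(K_n)$ we have three modules: $E_n=E(K_n)$, the image $E'_n$ of $U_S(K_n)[\ell]$, and $N_n=U_{S,1}(K_n)$. By compactness, $N_n$ is the image of $\mathcal H$. Each of the three increases with $n$.

The next statement goes back to \cite[\S7]{mt}. We include a proof that covers every $\ell$.

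\begin{prop}\label{iw}
{\rm(a)} The module $N_n$ has rank $t\ell^n$.

{\rm(b)} If $n_0$ is large enough, then $E'_n=N_n+E'_{n_0}$ for all $n\geqslant n_0$.

{\rm(c)} There are $\eta^1,\ldots,\eta^t\in\mathcal H\otimes\Q_\ell$ and a finite $\Lambda$-module $C$ with the following property. For each $n$, the images $\eta^i_n\in V_n$ are a basis of a free $\Z_\ell[\Gamma/\Gamma_n]$-module $M_n\supseteq N_n$, and $M_n/N_n\cong C/\omega_nC$.
\end{prop}
\begin{proof}
Let $G_S$ be the Galois group of the maximal extension of $K$ unramified outside $\ell\infty$. Kummer theory and Shapiro's lemma give $H^1(G_S,(\Lambda/\omega_n)(1))=U_S(K_n)[\ell]$ and $H^1(G_S,\Lambda(1))=\mathcal H$. The $\Lambda$-modules $\mathcal H$ and $\mathcal Y=H^2(G_S,\Lambda(1))$ are finitely generated \cite[Chapters 4 and 8]{N}. Since $H^0(G_S,(\Lambda/\omega_n)(1))=0$, multiplication by $\omega_n$ on $\Lambda(1)$ yields an exact sequence
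\[
0\lr\mathcal H\stackrel{\omega_n}{\lr}\mathcal H\lr U_S(K_n)[\ell]\lr\mathcal Y^{\Gamma_n}\lr0 .
\]
The inclusion $K_{n_0}\subseteq K_n$ corresponds to multiplication by $\omega_n/\omega_{n_0}$ on the coefficients, and so induces the inclusion $\mathcal Y^{\Gamma_{n_0}}\subseteq\mathcal Y^{\Gamma_n}$. These submodules of the Noetherian module $\mathcal Y$ stabilize, which gives (b).

As $\omega_n$ is injective on $\mathcal H$, the $\Z_\ell$-rank of $\mathcal H/\omega_n\mathcal H$ is $\ell^n\operatorname{rank}_\Lambda\mathcal H$. By the exact sequence and Dirichlet's theorem it is also $t\ell^n+O(1)$. So $\mathcal H$ has rank $t$. Moreover, $N_n$ is $\mathcal H/\omega_n\mathcal H$ modulo torsion, and (a) follows.

Choose a homomorphism $\mathcal H\to\Lambda^t$ with finite cokernel $C$. By comparison of ranks it identifies $N_n$ with a submodule of $(\Lambda/\omega_n)^t$, with quotient $C/\omega_nC$. For (c), take as $\eta^i$ preimages of the standard basis.
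\end{proof}

Let $A$ be the ring of series $\sum_{i\in\Z}a_iX^i$ with $a_i\in\Z_\ell$ that converge on some annulus $r\leqslant|X|<1$. It is a Henselian discrete valuation ring with uniformizer $\ell$ and residue field $\mathbb F_\ell((X))$.

\begin{lemma}\label{newton}
Let $a=\sum a_iX^i$ be a non-zero element of $A[1/\ell]$. Put $\mu=\min\nu(a_i)$, and let $\lambda$ be the least index at which this minimum is attained. Then $\nu(a(z))=\mu+\lambda\nu(z)$ whenever $\nu(z)$ is positive and small enough.
\end{lemma}
\begin{proof}
For $i<\lambda$ we have $\nu(a_i)\geqslant\mu+1$, and $\nu(a_i)$ grows at least linearly as $i\to-\infty$. So there is $\epsilon>0$ with $\nu(a_i)\geqslant\mu+\epsilon(\lambda-i)$ for all $i<\lambda$. If $0<\nu(z)<\epsilon$, the term $a_\lambda z^\lambda$ has smaller valuation than every other term.
\end{proof}

\section{Conditional proof of the generalized main conjecture}
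Let $L\subset\bar\Q\subset\bar\Q_\ell$ be a finite Galois extension of $\Q$ containing $K$. Put $G=G(L/\Q)$ and $H=G(L/K)$. Let $G_\ell$ be the decomposition group of the place defined by $L\subset\bar\Q_\ell$, and $G_\infty$ that of an infinite place. For an irreducible representation $\rho$ of $G$ over $\bar\Q$, set
\[
a_\rho=\dim\rho^{G_\infty},\qquad b_\rho=\dim\rho^{G_\ell},\qquad m_\rho=\dim\rho^H .
\]
Counting the infinite places of $K$ gives $\sum_\rho m_\rho a_\rho=t$.

It is well known that Conjecture 1 implies the Leopoldt and Gross--Kuz'min conjectures and determines the ranks of such logarithmic maps; see Jaulent \cite{J}. We recall the argument in the form needed here.

\begin{prop}\label{ranks}
Assume Conjecture 1.

{\rm(a)} The forms $\nu_\sigma$ and $\log_\sigma$ have no common zero on $U_S(K)\otimes\bar\Q_\ell$ other than $0$.

{\rm(b)} $U_{S,1}(K)\otimes\Q_\ell=Z(K)$.

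{\rm(c)} $\dim\di Z(K)=\sum_\rho m_\rho\min(a_\rho,b_\rho)$.
\end{prop}
\begin{proof}
Extend $\log$ linearly to $\mathcal V=U_S(L)\otimes\bar\Q$. By Conjecture 1 and a linear change of variables, elements of $\mathcal V$ that are linearly independent modulo the line spanned by $\ell$ have algebraically independent logarithms. That line is the trivial isotypic component of $\mathcal V$. Its generator $\ell$ lies in $Z(L)$ and has non-zero divisor.

Let $\rho\neq1$, $a=a_\rho$ and $b=b_\rho$. By Dirichlet's theorem, $\operatorname{Hom}_G(\rho,\mathcal V)$ has a basis $\phi_1,\ldots,\phi_{a+b}$ whose first $a$ elements are a basis of $\operatorname{Hom}_G(\rho,U(L)\otimes\bar\Q)$. Take a basis $w_1,w_2,\ldots$ of $\rho$ whose first $b$ elements span $\rho^{G_\ell}$. The $\phi_j(w_i)$ form a basis of the $\rho$-component of $\mathcal V$. Hence the matrix $P=(\log\phi_j(w_i))_{i,j}$ has algebraically independent entries, and all its submatrices have maximal rank.

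Since $a\leqslant\dim\rho$, the first $a$ columns of $P$ are independent. So the common kernel of the $\log_\sigma$ on $U(L)\otimes\bar\Q_\ell$ contains no copy of $\rho$. This gives (a).

A combination $\phi=\sum c_j\phi_j$ with $c_j\in\bar\Q_\ell$ takes values in $Z(L)\otimes\bar\Q_\ell$ if and only if $\sum_{g\in G_\ell}\log\phi(gw)=0$ for all $w\in\rho$. This means that the first $b$ rows of $P$ annihilate $(c_j)$. The solutions form a space of dimension $a$, and those with $c_j=0$ for $j>a$ form a space of dimension $a-\min(a,b)$. Thus $\rho$ has multiplicity $a$ in $Z(L)$ and multiplicity $\min(a,b)$ in $\di Z(L)$. The same is true for $\rho=1$.

Now $Z(K)=Z(L)^H$, which gives (c) and $\dim Z(K)=t$. Assertion (b) follows from \eqref{incl} and Proposition \ref{iw}(a).
\end{proof}

Let $F\subset\bar\Q_\ell$ be the field generated over $\Q$ by the logarithms of the $S$-units of $L$. We call a subspace $W\subseteq V(K)$ \emph{$F$-rational} if $W\otimes\bar\Q_\ell=W_F\otimes_F\bar\Q_\ell$ for some $F$-subspace $W_F\subseteq U_S(K)\otimes F$. The next proof is a variant of the classical device of replacing independent $\ell$-adic logarithms by real numbers.

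\begin{prop}\label{real}
Assume Conjecture 1, and let $W$ be $F$-rational. Then the form \eqref{form} is non-degenerate on $W$, and the form \eqref{div} has rank $\dim\di W$ on $W$.
\end{prop}
\begin{proof}
By Conjecture 1, the field $F$ is a finitely generated purely transcendental extension of $\Q$. So it embeds in $\mathbb R$, and we order it by such an embedding. The forms $\nu_\sigma$, $\log_\sigma$ and $\ord_v$ take values in $F$ on $W_F$.

For $x\in W_F$, the number $\{x,x\}$ is the sum of the squares of the $\nu_\sigma(x)$ and the $\log_\sigma(x)$. By Proposition \ref{ranks}(a) it is positive if $x\ne0$. Hence \eqref{form} is non-degenerate on $W_F$. Likewise $\langle x,x\rangle>0$ unless $\di x=0$, so the radical of \eqref{div} on $W_F$ is the kernel of $\di$. Ranks do not change under extension of scalars to $\bar\Q_\ell$, whether from $F$ or from $\Q_\ell$.
\end{proof}

For the span of the units this gives $R_\ell(K)\neq0$, which was deduced from Conjecture 1 in \cite[Appendix]{reg1}. Universal norms are in general not spanned by algebraic numbers, but the proposition applies to them as well.

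\begin{theorem}
Assume Conjecture 1 for the prime $\ell$. Then $\mathfrak R_\ell(K)\neq0$ for every number field $K$, whatever the decomposition of $\ell$ in $K$.
\end{theorem}
\begin{proof}
In a basis of $S$-units, the equations $g_v=0$ have coefficients in $F$. So $Z(K)$ is $F$-rational, and we apply Propositions \ref{ranks}(b) and \ref{real}.
\end{proof}

\begin{theorem}
Assume Conjecture 1 for the prime $\ell$. For every number field $K$, the product of divisors \eqref{div} has rank $\sum_\rho m_\rho\min(a_\rho,b_\rho)$ on $U_{S,1}(K)$. In particular, $\mathfrak D_\ell(K)\ne0$ if and only if
\[
\dim\rho^{G_\infty}\leqslant\dim\rho^{G_\ell}
\]
for every irreducible constituent $\rho$ of $\operatorname{Ind}_H^G1$.
\end{theorem}
\begin{proof}
The rank is given by Proposition \ref{real} for $W=Z(K)$, together with Proposition \ref{ranks}(b),(c). The determinant is non-zero exactly when this rank equals $t=\sum m_\rho a_\rho$.
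\end{proof}

{\bf Examples.} 1. The completely split case is $G_\ell=1$. The condition of Theorem 2 also holds whenever $G_\ell$ is conjugate to $G_\infty$.

2. Suppose that $G$ acts doubly transitively on $G/H$. Then $\operatorname{Ind}_H^G1=1\oplus\rho$ with $\rho$ irreducible, $a_\rho=t-1$ and $b_\rho=|S|-1$. So $\mathfrak D_\ell(K)\neq0$ if and only if $K$ has at least $r_1+r_2$ places over $\ell$.

\medskip
{\bf Remark.} Theorem 1 does not depend on the normalization in \eqref{form}. Its proof applies to any positive definite rational quadratic form in the $\nu_\sigma$ and $\log_\sigma$.

\section{Interpolation of the local trace form}
No conjecture is used in this section. Choose primitive $\ell^n$-th roots of unity $\zeta_n$ with $\zeta_{n+1}^\ell=\zeta_n$. Let $k$ be any finite extension of $\Q_\ell$ containing the $2\ell$-th roots of unity. Put $k^{(n)}=k(\zeta_n)$ and $\mathcal G=G(k^{(\infty)}/k)$, and let $\kappa$ be the cyclotomic character.

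\begin{theorem}
Let $m$ be sufficiently large in terms of $k$, and let $\gamma$ be a topological generator of $G(k^{(\infty)}/k^{(m)})$. Let $(x_n)$ and $(y_n)$ be norm-compatible sequences in the groups $k^{(n)\times}[\ell]$. Then there is $f\in A$ such that
\begin{equation}
\sum_{i=0}^{\ell^{n-m}-1}\xi^{-i}\,\Sp_{k^{(n)}/\Q_\ell}\bigl(\log\gamma^ix_n\cdot\log y_n\bigr)=\ell^nf(\xi-1)\label{interp}
\end{equation}
for all large $n$ and all roots of unity $\xi$ of exact order $\ell^{n-m}$.
\end{theorem}

The ring $A$ carries the operators $\varphi(X)=(1+X)^\ell-1$ and $\delta(X)=(1+X)^{\kappa(\delta)}-1$ for $\delta\in\mathcal G$. We use the overconvergent ring $B=\mathbf A_k\cap\mathbf B_k^\dagger$ of Cherbonnier and Colmez only through the following three properties; see \cite{CC98} and \cite[Chapters I, III and V]{CC99}.

\begin{itemize}
\item[(B1)] $B$ is a discrete valuation ring, finite \'etale over $A$. The actions of $\varphi$ and $\mathcal G$ extend to commuting actions on $B$, and $B=\bigoplus_{i=0}^{\ell-1}(1+X)^i\varphi(B)$. On the field of norms $B/\ell B$, the map $\varphi$ is the $\ell$-th power, and $\mathcal G$ acts continuously for the $X$-adic topology.
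\item[(B2)] Every $b\in B$ has values $\theta_n(b)\in k^{(n)}$ for all large $n$ (here $\theta_n=\theta\circ\varphi^{-n}$). On given elements and for all large $n$, the map $\theta_n$ respects sums, products and the action of $\mathcal G$. It satisfies $\theta_{n+1}(\varphi b)=\theta_n(b)$, and $\theta_n(a)=a(\zeta_n-1)$ for $a\in A$. It takes a given $A$-basis of $B$ to a basis of $k^{(n)}$ over $\Q_\ell(\zeta_n)$.
\item[(B3)] (Generalized Coleman series.) For every norm-compatible sequence $x_n\in k^{(n)\times}$ there is $\hat x\in B^\times$ with $\theta_n(\hat x)=x_n$ for all large $n$.
\end{itemize}

The proof borrows three tools from the theory of $(\varphi,\Gamma)$-modules: the inversion of $\gamma-1$ from \cite{CC98}, the operator $\log\gamma$ from \cite{Be}, and a residue pairing modelled on Colmez's Iwasawa pairing \cite{Co}. We prove what we need about them. A related interpolation near characters of large conductor, for de Rham representations, is constructed in \cite{RJ}.

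Fix an $A$-basis $e_1,\ldots,e_d$ of $B$. Since $B/A$ is \'etale, $d/dX$ extends uniquely to a derivation $b\mapsto b'$ of $B$, and it commutes with the trace $\Tr\colon B\to A$. Take $m\geqslant2$ so large that two conditions hold:
\begin{itemize}
\item $\kappa$ maps $G(k^{(\infty)}/k^{(m)})$ onto $1+\ell^m\Z_\ell$;
\item for every $\delta$ in this group, the coordinates of the elements $\delta e_j-e_j$ reduce modulo $\ell$ into $X^2\mathbb F_\ell[[X]]$.
\end{itemize}
The second condition can be met by the continuity in (B1). Put $q=\ell^m$ and write $\kappa(\gamma)=1+q\alpha$ with $\alpha\in\Z_\ell^\times$.

All radii below belong to $\ell^{\Q}$. For a closed interval $I\subset(0,1)$, let $A_I$ be the ring of analytic functions over $\C_\ell$ on the annulus $|X|\in I$, and put $B_I=\bigoplus A_Ie_j$. If $I$ is close enough to $1$, then $B_I$ is a finite \'etale $A_I$-algebra, and $\gamma$, $\Tr$ and the derivation extend to it continuously and $\C_\ell$-linearly. Indeed, this requires only that finitely many elements of $A$ converge on the annulus.

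For $I=[r,r]$ we write $A_r$ and $B_r$, and $|b|_r$ denotes the largest Gauss norm of the coordinates of $b$. The elements of $B_r$ whose coordinates have all their coefficients in $\Z_\ell$ form the closed subring $B\cap B_r$.

Call $g\in B$ \emph{primitive} if it has the form
\begin{equation}
g=\sum_{0<i<q,\ \ell\nmid i}(1+X)^i\varphi^m(g_i),\qquad g_i\in B.\label{prim}
\end{equation}

\begin{lemma}\label{col}
For every norm-compatible sequence $x_n\in k^{(n)\times}$ there is a primitive $g\in B$ with $\theta_n(g)=\log x_n-\ell^{-1}\log x_{n-1}$ for all large $n$.
\end{lemma}
\begin{proof}
Take $\hat x$ from (B3). By (B1) we have $\hat x^\ell/\varphi(\hat x)=1+\ell b$ with $b\in B$. The matrix of multiplication by $\ell b$ has entries in $\ell A$. By Lemma \ref{newton}, its norm on $B_r$ is less than $1$ for all $r$ near $1$. Hence
\[
g=\sum_{j\geqslant1}(-1)^{j-1}\frac{\ell^{j-1}}{j}\,b^j
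\]
converges in $B\cap B_r$ for all such $r$. Evaluating the coordinates at $\zeta_n-1$ and using (B2), we get $\theta_n(g)=\ell^{-1}\log(x_n^\ell/x_{n-1})$ for large $n$.

By norm compatibility, this element has trace zero to $k^{(n-1)}$. Write $g=\sum_{i=0}^{\ell-1}(1+X)^i\varphi(b_i)$. Then $\theta_n(g)=\sum\zeta_n^i\theta_{n-1}(b_i)$, and the same trace equals $\ell\,\theta_{n-1}(b_0)$. A non-zero element of $B$ is a unit times a power of $\ell$, so its values are non-zero for large $n$. Therefore $b_0=0$. Decomposing the other $b_i$ repeatedly by (B1) gives \eqref{prim}.
\end{proof}

\begin{lemma}\label{est}
{\rm(a)} For all $r$ near $1$, the operator $\gamma-1$ has norm at most $r^2$ on $B_r$.

{\rm(b)} Let $g$ be primitive. There are $r_0<1$ and elements $g^{[j]}\in B$, $j\in\Z$, such that $g^{[0]}=g$, $(\gamma-1)g^{[j]}=g^{[j+1]}$ and
\[
|g^{[j]}|_r\leqslant C(r)\,r^{qj}\qquad(r_0\leqslant r<1),
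\]
where $C(r)$ does not depend on $j$.
\end{lemma}
\begin{proof}
(a) The reduction of $\gamma(X)/X-1$ has order $q-1\geqslant2$. By Lemma \ref{newton} we have $|\gamma(X)/X-1|_r\leqslant r^2$ for $r$ near $1$. Hence $|\gamma(X^i)-X^i|_r\leqslant r^{i+2}$ for all $i\in\Z$, which is the assertion for $A_r$. The choice of $m$ and the same lemma give $|\gamma e_j-e_j|_r\leqslant r^2$. It remains to use
\[
(\gamma-1)(ae_j)=(\gamma a-a)e_j+\gamma(a)(\gamma e_j-e_j).
\]

(b) For $\ell\nmid i$ put $D_i=(1+X)^{i\alpha}\gamma-1$. Then
\[
(\gamma-1)\bigl((1+X)^i\varphi^m(b)\bigr)=(1+X)^i\varphi^m(D_ib).
\]
The series $p_i=(1+X)^{i\alpha}-1$ is $X$ times a unit of $\Z_\ell[[X]]$, and
\[
D_i=p_i\bigl(1+p_i^{-1}(1+X)^{i\alpha}(\gamma-1)\bigr).
\]
By (a), the operator added to $1$ in the bracket has norm at most $r$. It preserves $B\cap B_r$. So $D_i$ is inverted on $B\cap B_r$ by a geometric series, which is the same series for all $r$ near $1$, and $|D_i^jb|_r=r^j|b|_r$ for every $j\in\Z$.

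Put $g^{[j]}=\sum_i(1+X)^i\varphi^m(D_i^jg_i)$. For $r$ near $1$ we have $|\varphi^m(X)/X^q-1|_r<1$. Hence $|\varphi^m(a)|_r\leqslant|a|_{r^q}$ for $a\in A\cap A_{r^q}$, and
\[
|g^{[j]}|_r\leqslant r^{qj}\,\max_i|g_i|_{r^q}\,\max_i|\varphi^m(e_i)|_r .\qedhere
\]
\end{proof}

Put $\tau=\log(1+X)$ and $\epsilon=\log\kappa(\gamma)$, so that $\nu(\epsilon)=m$.

\begin{lemma}\label{nabla}
For $r$ near $1$ and $u\in B_r$ one has $(\log\gamma)u=\epsilon\,\tau\,(1+X)\,u'$.
\end{lemma}
\begin{proof}
The polynomials $((1+T)^{\ell^j}-1)/\ell^j$ tend to $\log(1+T)$ on every closed disc of radius less than $1$. By Lemma \ref{est}(a), $\log\gamma=\lim(\gamma^{\ell^j}-1)/\ell^j$ in the operator norm, and $\gamma^{\ell^j}\to1$. Thus $\log\gamma$ is a continuous derivation. The limit formula gives $(\log\gamma)(1+X)=\epsilon\tau(1+X)$. So the two derivations agree on $A_r$, and hence on the \'etale algebra $B_r$.
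\end{proof}

\begin{proof}[Proof of Theorem 3]
The tower $k^{(n)}$ is totally ramified from some level on, and there it has a norm-compatible sequence of uniformizers. Hence $\varprojlim k^{(n)\times}[\ell]$ is generated over $\Z_\ell$ by this sequence and by sequences of principal units. By bilinearity we may assume that $x_n,y_n\in k^{(n)\times}$.

Let $g$ and $h$ be the elements attached to $(x_n)$ and $(y_n)$ by Lemma \ref{col}, and put $N=\ell^{n-m}$. The left side of \eqref{interp} equals
\[
\Sigma=\sum_{i=0}^{N-1}\xi^{-i}\Sp_{k^{(n)}/\Q_\ell}\bigl(\gamma^i\theta_n(g)\cdot\theta_n(h)\bigr).
\]
Indeed, a trace with one factor in $k^{(n-1)}$ has period $N/\ell$ as a function of $i$, so it contributes nothing to the sum.

Let $\res$ denote the coefficient of $X^{-1}$. Define
\[
f_0(T)=\sum_{j\in\Z}\res\bigl(\Tr(g^{[j]}h')\bigr)\,T^{-j-1}.
\]
Its coefficients lie in $\Z_\ell$, and by Lemma \ref{est}(b) they are $O(r_0^{qj})$ as $j\to+\infty$. So $f_0(X)\in A$. We compute its value at $z=\xi-1$.

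Put $\beta_n=|\zeta_n-1|$, so that $|z|=\beta_n^q$. For large $n$ choose radii with
\[
\beta_{n-1}<r_-<\beta_n<r_+<\beta_{n+1},
\]
and let $I=[r_-,r_+]$. By Lemma \ref{est}(b), the series
\[
u_+=\sum_{j<0}z^{-j-1}g^{[j]},\qquad u_-=-\sum_{j\geqslant0}z^{-j-1}g^{[j]}
\]
converge in $B_{r_+}$ and $B_{r_-}$ respectively. By telescoping, both satisfy $(\gamma-\xi)u_\pm=g$. Write $\res_\pm$ for the residue of the Laurent expansion on the circle $|X|=r_\pm$. Since a derivative has residue zero,
\begin{equation}
f_0(z)=\res_+\Tr(u_+h')-\res_-\Tr(u_-h')=\res_-\Tr(hu_-')-\res_+\Tr(hu_+').\label{f0}
\end{equation}

We now show that $u_+'$ and $u_-'$ are restrictions of one meromorphic function. Since $\log\xi=0$, the function $\Psi(T)=\log(1+T)/(T-z)$ is a power series convergent on the open unit disc. By Lemma \ref{est}(a), the series $w=\Psi(\gamma-1)g$ converges in $B_I$. On the two boundary circles,
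\[
w=\Psi(\gamma-1)(\gamma-\xi)u_\pm=(\log\gamma)u_\pm .
\]
The function $\tau$ has no zeros on these circles, so Lemma \ref{nabla} gives $u_\pm'=\epsilon^{-1}w\,\tau'/\tau$.

The zeros of $\tau$ in the annulus are simple. They are the points $\zeta-1$ with $\zeta$ of exact order $\ell^n$. For $a\in A_I$, the function $a\tau'/\tau$ differs from $\sum_\zeta a(\zeta-1)/(X-\zeta+1)$ by an element of $A_I$. Hence $(\res_+-\res_-)(a\tau'/\tau)=\sum_\zeta a(\zeta-1)$, and \eqref{f0} becomes
\begin{equation}
f_0(z)=-\epsilon^{-1}\sum_\zeta\Tr(hw)(\zeta-1).\label{f1}
\end{equation}

We have $A_I/\tau A_I=\C_\ell\otimes_{\Q_\ell}\Q_\ell(\zeta_n)$. Apply (B2) to the basis $e_j$, to the finitely many elements $e_ie_j$ and $\gamma e_j$, and to $g$ and $h$. It shows that, for large $n$, the rule $e_j\mapsto\theta_n(e_j)$ defines a continuous $\gamma$-equivariant isomorphism of algebras
\[
\theta_n\colon B_I/\tau B_I\cong\C_\ell\otimes_{\Q_\ell}k^{(n)},
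\]
which takes the previous values at $g$ and $h$. The sum in \eqref{f1} is therefore $\Sp_{k^{(n)}/\Q_\ell}(\theta_n(h)\theta_n(w))$, the trace being extended $\C_\ell$-linearly.

On this quotient $\gamma^N=1$. The function $\Psi(T)$ vanishes when $1+T$ is an $N$-th root of unity other than $\xi$, and $\Psi(z)=\xi^{-1}$. So $\Psi(\gamma-1)$ acts as $\xi^{-1}$ times the projector onto the $\xi$-eigenspace:
\[
\theta_n(w)=\frac1{\xi N}\sum_{i=0}^{N-1}\xi^{-i}\gamma^i\theta_n(g).
\]
Substituting in \eqref{f1}, we get $\Sigma=-\epsilon N\xi f_0(\xi-1)$. Thus \eqref{interp} holds with $f=-\epsilon\ell^{-m}(1+X)f_0(X)\in A$.
\end{proof}

\section{Proof of the growth formula}
We return to a number field $K$ and to the notation of Section 2. Let $x,y\in\mathcal H\otimes\Q_\ell$, and let $\chi$ be a character of $\Gamma/\Gamma_n$. Put
\[
[x,y]_\chi=\sum_{\delta\in\Gamma/\Gamma_n}\chi(\delta)^{-1}\{\delta x_n,y_n\}_{K_n}.
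\]
By \eqref{adj}, this sum does not change when $n$ is increased.

\begin{prop}\label{glob}
There is $f_{x,y}\in A[1/\ell]$ such that $[x,y]_\chi=\ell^nf_{x,y}(\chi(\gamma)-1)$ for all large $n$ and all $\chi$ of exact order $\ell^n$.
\end{prop}
\begin{proof}
We may assume that $x,y\in\mathcal H$. Let $K'$ be obtained from $K$ by adjoining the $2\ell$-th roots of unity, and put $K'_n=K'K_n$. For large $b$, restriction identifies $G(K'_\infty/K'_b)$ with $\Gamma_b$, and all places over $\ell$ are totally ramified in $K'_\infty/K'_b$. The character $\kappa$ maps this group onto some $1+\ell^m\Z_\ell$, and $K'_n=K'(\zeta_{n-b+m})$ for $n\geqslant b$. Take $b$ so large that $m$ is admissible in Theorem 3 for every completion of $K'$ over $\ell$.

With $\gamma_b=\gamma^{\ell^b}$ we have
\[
[x,y]_\chi=\sum_{j=0}^{\ell^b-1}\chi(\gamma)^{-j}\sum_{i=0}^{\ell^{n-b}-1}\chi(\gamma_b)^{-i}\{\gamma_b^i\gamma^jx_n,y_n\}_{K_n}.
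\]
Since $\gamma_b$ fixes the places over $\ell$, the valuation part of \eqref{form} is independent of $i$ and cancels in the inner sum. The logarithmic part is $[K'_b:K_b]^{-1}$ times the sum, over the places $v\mid\ell$ of $K'_b$, of the trace forms of the completions of $K'_n$.

Apply Theorem 3 at $v$ to the sequences $\gamma^jx$ and $y$, and call the resulting series $f_{j,v}$. Then the required series is
\[
f_{x,y}=\frac{\ell^{m-b}}{[K'_b:K_b]}\sum_{j,v}(1+X)^{-j}\varphi^b(f_{j,v}).\qedhere
\]
\end{proof}

\begin{theorem}
Let $K$ be any number field and $\ell$ any prime.

{\rm(a)} Suppose that $R_\ell(K_n/K_{n-1})\ne0$ for infinitely many $n$. Then Conjecture 2 holds for $K$, and there are integers $\mu,\lambda,\lambda',c,c'$ such that, for all large $n$,
\begin{align*}
\nu\bigl(\mathfrak R^*_\ell(K_n)\bigr)&=t\Bigl(n\ell^n-\frac{\ell^n-1}{\ell-1}\Bigr)+\mu\ell^n+\lambda n+c,\\
\nu\bigl(R^*_\ell(K_n)\bigr)&=t\Bigl(n\ell^n-\frac{\ell^n-1}{\ell-1}\Bigr)+\mu\ell^n+\lambda' n+c'.
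\end{align*}

{\rm(b)} Assume Conjecture 1. Then the hypothesis of {\rm(a)} is satisfied, and the formulas hold for $\mathfrak R_\ell(K_n)$ and $R_\ell(K_n)$ themselves. Moreover, $\lambda'=\lambda+2s$, where $s$ is the rank of $\di U_{S,1}(K_n)$ for large $n$.
\end{theorem}
\begin{proof}
Take $n_0$ so large that Proposition \ref{iw}(b) holds from $n_0$ on and that no place over $\ell$ splits in $K_\infty/K_{n_0}$. For $n>n_0$, let $W_n$ be the kernel of the norm $V_n\to V_{n_0}$. By \eqref{adj}, the decomposition $V_n=V_{n_0}\oplus W_n$ is orthogonal. Let $\pi$ be the projection onto $W_n$.

The elements of $W_n$ have zero divisor, so $W_n$ is spanned by the relative units of $K_n/K_{n_0}$. Also $\pi N_n=\pi E'_n$ by Proposition \ref{iw}(b). Thus
\[
\pi E_n\subseteq\pi N_n\subseteq\pi M_n
\]
are lattices of full rank in $W_n$. Below, ``const'' stands for a number that is independent of $n$ once $n$ is large.

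\medskip
1. \emph{The determinant of $\pi M_n$.} Put $\Delta_\chi=\det([\eta^i,\eta^{i'}]_\chi)_{i,i'}$. Let $\mathcal X$ be the set of characters of $\Gamma/\Gamma_n$ that are non-trivial on $\Gamma_{n_0}$. It has $D=\ell^n-\ell^{n_0}$ elements.

The lattice $\pi M_n$ is free over $\Lambda/(\omega_n/\omega_{n_0})$, so it has the $\Z_\ell$-basis $\pi\gamma^j\eta^i_n$, where $1\leqslant i\leqslant t$ and $0\leqslant j<D$. Since $\pi$ is the sum of the idempotents of the characters in $\mathcal X$,
\[
\{\pi\gamma^j\eta_n^i,\pi\gamma^{j'}\eta_n^{i'}\}_{K_n}=\ell^{-n}\sum_{\chi\in\mathcal X}\chi(\gamma)^{j-j'}[\eta^i,\eta^{i'}]_\chi .
\]
The numbers $\chi(\gamma)$, $\chi\in\mathcal X$, are the roots of $Q(Y)=(Y^{\ell^n}-1)/(Y^{\ell^{n_0}}-1)$. Factoring out the two Vandermonde matrices gives
\[
d(\pi M_n)=\pm\,\ell^{-ntD}\operatorname{disc}(Q)^t\prod_{\chi\in\mathcal X}\Delta_\chi .
\]
At a root $\xi$ we have $Q'(\xi)=\ell^n\xi^{-1}/(\xi^{\ell^{n_0}}-1)$. Hence $\nu(\operatorname{disc}Q)=nD-\ell^{n_0}(n-n_0)$, and
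\begin{equation}
\nu\bigl(d(\pi M_n)\bigr)=\sum_{\chi\in\mathcal X}\nu(\Delta_\chi)-t\ell^{n_0}(n-n_0).\label{vand}
\end{equation}
In particular, $R_\ell(K_n/K_{n_0})\ne0$ if and only if $\Delta_\chi\neq0$ for all $\chi\in\mathcal X$.

\medskip
2. \emph{The valuation of $\Delta_\chi$.} Put $\Phi=\det(f_{\eta^i,\eta^{i'}})\in A[1/\ell]$. By Proposition \ref{glob}, we have $\Delta_\chi=\ell^{tj}\Phi(\chi(\gamma)-1)$ for $\chi$ of large order $\ell^j$. The hypothesis of (a), together with step 1 for $n_0=n-1$, shows that $\Phi\neq0$. Lemma \ref{newton} now provides integers $\mu,\lambda_0$ with
\[
\nu(\Delta_\chi)=tj+\mu+\frac{\lambda_0}{\ell^{j-1}(\ell-1)}
\]
for all large $j$. Increase $n_0$ so that this holds for every $j>n_0$. Conjecture 2 then follows from step 1.

There are $\ell^{j-1}(\ell-1)$ characters of order $\ell^j$, and
\[
\sum_{j=1}^nj\,\ell^{j-1}(\ell-1)=n\ell^n-\frac{\ell^n-1}{\ell-1}.
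\]
Further, $\pi M_n/\pi N_n\cong C/(\omega_n/\omega_{n_0})C$, which is $C$ for large $n$. So \eqref{vand} gives
\begin{equation}
\nu\bigl(d(\pi N_n)\bigr)=t\Bigl(n\ell^n-\frac{\ell^n-1}{\ell-1}\Bigr)+\mu\ell^n+(\lambda_0-t\ell^{n_0})n+\mathrm{const}.\label{piN}
\end{equation}

\medskip
3. \emph{Comparison with the units.} Since $M_n$ is free over $\Z_\ell[\Gamma/\Gamma_n]$, its $\Gamma_{n_0}$-invariants are norms, that is, $M_n\cap V_{n_0}=M_{n_0}$. By Proposition \ref{iw}(b),
\[
E'_n\cap V_{n_0}\subseteq M_{n_0}+E'_{n_0}.
\]
Hence the increasing sequences $E'_n\cap V_{n_0}$, $E_n\cap V_{n_0}$ and $N_n\cap V_{n_0}$ all stabilize.

For $x\in V_n$, let $\val x$ be the vector of its valuations at the places of $K_\infty$ over $\ell$, normalized so that $\ell$ has valuation $1$. The kernel of $\val$ on $E'_n$ is $E_n$. The lattice $J=\val(E'_n\cap V_{n_0})$ has full rank and is independent of $n$ for large $n$. For $x\in\mathcal H$ we have $\val x_n=\ell^{n_0-n}\val x_{n_0}$. Therefore
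\[
\pi N_n/\pi E_n\cong E'_n/\bigl(E_n+(E'_n\cap V_{n_0})\bigr)\cong\bigl(J+\ell^{n_0-n}\val N_{n_0}\bigr)/J .
\]
By the theory of elementary divisors, this group has order $\ell^{sn+\mathrm{const}}$, where $s$ is the rank of $\val N_{n_0}$. This number is also the rank of $\di N_n$ for every $n\geqslant n_0$. Thus
\begin{equation}
\nu\bigl(d(\pi E_n)\bigr)=\nu\bigl(d(\pi N_n)\bigr)+2sn+\mathrm{const}.\label{piE}
\end{equation}

\medskip
4. \emph{The contribution of $V_{n_0}$.} Let $M$ be $N_n$ or $E_n$. As $M$ is $\Gamma$-stable, its span is the orthogonal sum of $W_n$ and the span of $M\cap V_{n_0}$. The form is non-degenerate on $W_n$, so $M$ and $M\cap V_{n_0}$ have the same radical. Extending a basis of $M\cap V_{n_0}$ modulo this radical to a basis of $M$ modulo it, we obtain
\[
d^*(M)=d^*(M\cap V_{n_0})\,d(\pi M).
\]
By step 3, the module $M\cap V_{n_0}$ is eventually constant. On it $\{\ ,\ \}_{K_n}=\ell^{n-n_0}\{\ ,\ \}_{K_{n_0}}$. So $\nu(d^*(M\cap V_{n_0}))=en+\mathrm{const}$, where $e$ is the rank of the form on this module. Denote this rank by $e_N$ for $M=N_n$ and by $e_E$ for $M=E_n$.

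Combining this with \eqref{R}, \eqref{piN} and \eqref{piE} proves (a), with
\[
\lambda=\lambda_0-t\ell^{n_0}+e_N,\qquad\lambda'=\lambda_0-t\ell^{n_0}+e_E+1+2s .
\]

Finally, assume Conjecture 1. The spans of the units and of the relative units are defined over $\Q$, so the form is non-degenerate on them by Proposition \ref{real}. It is non-degenerate on every $N_n$ by Theorem 1. Hence (a) applies and all the radicals vanish. Then $e_N=t\ell^{n_0}$ and $e_E=t\ell^{n_0}-1$, so $\lambda=\lambda_0$ and $\lambda'=\lambda_0+2s$. This gives (b) and formula \eqref{growth}.
\end{proof}

{\bf Example.} Let $K=\Q$ and let $\ell$ be odd. The class number of $K_n$ is prime to $\ell$, so $N_n$ is generated as a Galois module by $x_n=N_{\Q(\zeta_{n+1})/K_n}(1-\zeta_{n+1})$. For $\chi$ of order $\ell^n>1$, Leopoldt's formula for $L_\ell(1,\chi)$ gives
\[
[x,x]_\chi=\ell^{n+1}L_\ell(1,\chi)L_\ell(1,\chi^{-1}),
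\]
and each of the two $L$-values has valuation $-\nu(\chi(\gamma)-1)$ (see \cite[Chapters 5, 7 and 8]{W}). Hence $\mu=1$, $\lambda=-2$, $s=1$ and $\lambda'=0$. So $\lambda$ can be negative, and negative powers of $X$ in the interpolating series are needed even for $K=\Q$.

\begin{thebibliography}{99}
\bibitem{new1} L.~V.~Kuz'min, \emph{On a new type of $\ell$-adic regulator for algebraic number fields (the $\ell$-adic regulator without logarithms)}, Izv. Math. 79:1 (2015), 109--144. Statements are numbered as in arXiv:1402.1504.
\bibitem{new2} L.~V.~Kuz'min, \emph{On a new type of $\ell$-adic regulator for algebraic number fields. II}, St. Petersburg Math. J. 27:6 (2016), 977--984.
\bibitem{mt} L.~V.~Kuz'min, \emph{The Tate module for algebraic number fields}, Math. USSR-Izv. 6:2 (1972), 263--321.
\bibitem{reg1} L.~V.~Kuz'min, \emph{Some remarks on the $\ell$-adic Dirichlet theorem and the $\ell$-adic regulator}, Math. USSR-Izv. 19:3 (1982), 445--478.
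\bibitem{reg3} L.~V.~Kuz'min, \emph{Some remarks on the $\ell$-adic regulator. III}, Izv. Math. 63:6 (1999), 1089--1138.
\bibitem{reg4} L.~V.~Kuz'min, \emph{Some remarks on the $\ell$-adic regulator. IV}, Izv. Math. 64:2 (2000), 265--310.
\bibitem{reg5} L.~V.~Kuz'min, \emph{Some remarks on the $\ell$-adic regulator. V. Growth of the $\ell$-adic regulator in the cyclotomic $\Z_\ell$-extension of an algebraic number field}, Izv. Math. 73:5 (2009), 959--1021.
\bibitem{Be} L.~Berger, \emph{Repr\'esentations $p$-adiques et \'equations diff\'erentielles}, Invent. Math. 148 (2002), 219--284.
\bibitem{CC98} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. 133 (1998), 581--611.
\bibitem{CC99} F.~Cherbonnier and P.~Colmez, \emph{Th\'eorie d'Iwasawa des repr\'esentations $p$-adiques d'un corps local}, J. Amer. Math. Soc. 12 (1999), 241--268.
\bibitem{Co} P.~Colmez, \emph{Repr\'esentations de $\mathrm{GL}_2(\Q_p)$ et $(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010), 281--509.
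\bibitem{J} J.-F.~Jaulent, \emph{Sur l'ind\'ependance $\ell$-adique de nombres alg\'ebriques}, J. Number Theory 20 (1985), 149--158.
\bibitem{N} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem{OAI} OpenAI, preprint announcing a proof of the weak $p$-adic Schanuel conjecture (2026), Theorem 1.1; cited here after \cite{Sh}, where it is reference [OAI1].
\bibitem{RJ} J.~Rodrigues Jacinto, \emph{$(\varphi,\Gamma)$-modules de de Rham et fonctions $L$ $p$-adiques}, Algebra Number Theory 12 (2018), 885--934.
\bibitem{Sh} R.~Shimizu, \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.
\bibitem{W} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.
\end{thebibliography}
\end{document}
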